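\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bP}{\mathbb P}
\newcommand{\be}{\mathbf e}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Flat loci via lines]{Linear degenerations of partial flag varieties: flat loci via lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerulli Irelli, Fang, Feigin, Fourier and Reineke characterized the flat and the flat irreducible linear degenerations of a partial flag variety by rank inequalities. We give a short proof of their theorem, based on linear algebra and on counting dimensions of fibres. Both directions of both criteria come from looking at the subrepresentations which contain a given line. The proof applies to a larger class of dimension vectors, and it yields the equi-oriented type $A$ case of a conjecture of Fedotov and Feigin.
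\end{abstract}
\maketitle

\section{Introduction}

Flag varieties are basic examples of quiver Grassmannians, since a flag is a subrepresentation of a chain of identity maps. Replacing the identities by arbitrary linear maps produces the linear degenerations of Cerulli Irelli, Fang, Feigin, Fourier and Reineke \cite{CFFFR1,CFFFR2}. The main theorem of \cite{CFFFR2} determines which of these degenerations are flat, and which of the flat ones are irreducible. Our aim is to prove this theorem by an elementary dimension count. We begin with its statement.

Let $V$ be a complex vector space of dimension $N$, and fix $\be=(e_1,\dots,e_n)$ with $1\le e_1\le\dots\le e_n<N$. A point $M=(f_1,\dots,f_{n-1})$ of $R=\operatorname{End}(V)^{n-1}$ is a representation of the quiver $Q:1\to2\to\dots\to n$. Its quiver Grassmannian is
\[
\Gr_\be(M)=\{(U_1,\dots,U_n)\mid U_i\subset V,\ \dim U_i=e_i,\ f_i(U_i)\subset U_{i+1}\}.
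\]
These varieties are the fibres of a projective family $\pi:Y\to R$, and they are partial flag varieties when all $f_i$ are invertible. Let $U_{flat}$ be the set of $M\in R$ such that $\pi$ is flat at all points above $M$. Let $U_{flat,irr}$ be its subset where the fibre is irreducible. We write $f_{i,j}=f_{j-1}\circ\dots\circ f_i$ and $r_{i,j}=\operatorname{rank}f_{i,j}$, and we put
\[
r^1_{i,j}=N-e_j+e_i,\qquad r^2_{i,j}=N-1-e_j+e_i\qquad(1\le i<j\le n).
\]

\begin{thma}[{\cite[Theorem A]{CFFFR2}}]
Let $M\in R$.
\begin{itemize}
\item[a)] $M\in U_{flat,irr}$ if and only if $r_{i,j}\ge r^1_{i,j}$ for all $i<j$.
\item[b)] $M\in U_{flat}$ if and only if $r_{i,j}\ge r^2_{i,j}$ for all $i<j$.
\end{itemize}
Equivalently, the two loci are the unions of the $\mathrm{GL}(V)^n$-orbits which degenerate to the orbit with rank collection $\br^1$, respectively $\br^2$.
\end{thma}

The boundary value $e_n=N$, for which the statement has to be adjusted, is treated in Remark~\ref{boundary}.

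The proof in \cite{CFFFR2} follows the one for complete flags in \cite{CFFFR1}. It stratifies $\Gr_\be(M)$ by isomorphism types of subrepresentations, as in \cite{CFR1}, and uses Gabriel's classification and an embedding criterion to analyze the strata for certain special $M$. A study of rank collections then finds the most generic orbits outside each locus \cite[Section 3.1]{CFFFR2}. Finally, dimension and irreducibility are transported along degenerations.

Part a) has also been studied for arbitrary Dynkin quivers. Kerkmann and Reineke \cite[Section 5]{KR} derive the sufficiency from the same stratification and from theorems of Bongartz. Cerulli Irelli, Feigin and Reineke \cite{CFR2} recently proved the necessity, using Auslander--Reiten theory and generic extensions to study the boundary orbits. The description of the flat locus is left open there.

Our proof needs no classification of representations, no special orbits and no passage from one fibre of $\pi$ to another. The idea is that the subrepresentations containing a given line form the quiver Grassmannian of a quotient of $M$. If the line sits at the vertex $i$ and its image first vanishes at the vertex $j$, then the expected dimension drops by $e_j-e_i$. On the other hand, such a line moves in $\bP(\ker f_{i,j})$. The inequalities of Theorem~A compare these two numbers: they read $\dim\bP(\ker f_{i,j})<e_j-e_i$ in a), and $\dim\bP(\ker f_{i,j})\le e_j-e_i$ in b).

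Since we take quotients, we allow the spaces $M_i$ at the vertices to have different dimensions. We keep track of the codimensions $q_i=\dim M_i-e_i$, and we set $q_{n+1}=0$. The expected dimension is the value of the Euler form
\[
\langle\be,\bq\rangle=\sum_{i=1}^n e_i(q_i-q_{i+1}).
\]
What we prove is the following more general statement.

\begin{thmb}
Let $1\le e_1\le\dots\le e_n$ and $q_1\ge\dots\ge q_n\ge1$, and let $M$ be a representation of $Q$ with $\dim M_i=e_i+q_i$.
\begin{itemize}
\item[a)] $\Gr_\be(M)$ is irreducible of dimension $\langle\be,\bq\rangle$ if and only if
\begin{equation}\label{irr}
\dim\ker f_{i,j}\le q_i-q_j\quad\text{for all }1\le i<j\le n.
\end{equation}
\item[b)] $\Gr_\be(M)$ has dimension $\langle\be,\bq\rangle$ if and only if
\begin{equation}\label{flat}
\dim\ker f_{i,j}\le q_i-q_j+1\quad\text{for all }1\le i<j\le n.
\end{equation}
\end{itemize}
\end{thmb}

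Part a) is the equi-oriented type $A$ case of the main theorem of \cite{CFR2}. Part b) is the equi-oriented type $A$ case of a conjecture of Fedotov and Feigin \cite{FF}; see Remark~\ref{conj}.

The paper has two further sections. Section~\ref{tools} contains the basic facts on quiver Grassmannians and the lemma on lines. In Section~\ref{proofs} we deduce an upper and a lower dimension bound from this lemma and prove both theorems.

\section{Tools from linear algebra}\label{tools}

\subsection{Notation and first properties}

Varieties may be reducible, and $\dim\emptyset=-\infty$. We use the theorem on dimensions of fibres in the following form. Let $W\to T$ be a morphism of varieties. If all fibres have dimension at most $m$, then $\dim W\le\dim T+m$. If all fibres are non-empty of dimension at least $m$, then $\dim W\ge\dim T+m$.

From now on $\be,\bq\in\mathbb Z_{\ge0}^n$, and $M$ is a chain of linear maps $f_i:M_i\to M_{i+1}$, $1\le i<n$, with $\dim M_i=e_i+q_i$. We let $f_{i,i}$ be the identity and put $f_{i,n+1}=0$. The conditions $f_i(U_i)\subset U_{i+1}$ define $\Gr_\be(M)$ as a closed subvariety of $Z=\prod_i\Gr_{e_i}(M_i)$. It contains the closed subset
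\[
\Delta_\be(M)=\{U\in\Gr_\be(M)\mid U_i\cap\ker f_i\ne0\text{ for some }i<n\}.
\]

The next lemma is standard. For its first part compare \cite[Proposition 2.2]{CFR1}. The open set in its last part is the stratum of projective subrepresentations used in \cite{CFR1,KR}.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item Every non-empty open subset of $\Gr_\be(M)$, and hence every irreducible component, has dimension at least $\langle\be,\bq\rangle$.
\end{enumerate}
Suppose in addition that $\be$ is weakly increasing and $\bq$ is weakly decreasing. Then:
\begin{enumerate}
\setcounter{enumi}{1}
\item Each projection $\Gr_\be(M)\to\Gr_{e_i}(M_i)$ is surjective.
\item $\Gr_\be(M)\setminus\Delta_\be(M)$ is irreducible or empty.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The variety $Z$ is irreducible of dimension $\sum_i e_iq_i$. The maps $f_i$ define a section of the vector bundle $\mathcal E$ on $Z$ with fibres $\bigoplus_{i<n}\Hom(U_i,M_{i+1}/U_{i+1})$, and $\Gr_\be(M)$ is its zero set. Since $\mathcal E$ has rank $\sum_i e_iq_{i+1}$, Krull's height theorem gives the claim.

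(2) Start with any $U_i$ and extend it in both directions. Given $U_k$, the image $f_k(U_k)$ has dimension at most $e_k\le e_{k+1}$, so it lies in some $U_{k+1}$. The preimage $f_{k-1}^{-1}(U_k)$ has codimension at most $q_k\le q_{k-1}$, so it contains some $U_{k-1}$.

(3) Choose $U_1,U_2,\dots$ in turn, beginning with the Grassmannian $\Gr_{e_1}(M_1)$. At step $k$ we restrict to the open set where $f_k$ is injective on $U_k$. Over this set, the choices of $U_{k+1}$ form the Grassmann bundle of $(e_{k+1}-e_k)$-dimensional subspaces of $M_{k+1}/f_k(U_k)$. Both operations preserve the property of being irreducible or empty.
\end{proof}

\subsection{Subrepresentations containing a line}

A line $\ell\subset M_i$ generates a subrepresentation $L\subset M$, with $L_k=0$ for $k<i$ and $L_k=f_{i,k}(\ell)$ for $k\ge i$. Let $t(\ell)$ be the smallest $t\in\{i+1,\dots,n+1\}$ such that $f_{i,t}(\ell)=0$. Then $L_k$ is a line for $i\le k<t(\ell)$, and it is zero otherwise.

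\begin{lemma}\label{line}
Suppose that all $e_k$ are positive. Let $\ell\subset M_i$ be a line, and put $e'_k=e_k-\dim L_k$. Then $U\mapsto U/L$ is an isomorphism
\[
\{U\in\Gr_\be(M)\mid \ell\subset U_i\}\simeq\Gr_{\be'}(M/L).
\]
The vector of codimensions on the right is again $\bq$, and
\[
\langle\be',\bq\rangle=\langle\be,\bq\rangle-(q_i-q_{t(\ell)}).
\]
\end{lemma}

\begin{proof}
A subrepresentation contains $\ell$ if and only if it contains $L$, and dividing by $L$ preserves codimensions. The two values of the Euler form differ by the telescoping sum $\sum_{i\le k<t(\ell)}(q_k-q_{k+1})$.
\end{proof}

Passing to a quotient is a familiar inductive device; in \cite[Section 4]{KR}, for example, it serves to decide when a quiver Grassmannian is non-empty. We will let the line $\ell$ vary.

\section{The two loci: proofs of Theorems A and B}\label{proofs}

Throughout this section we abbreviate $X=\Gr_\be(M)$ and $D=\langle\be,\bq\rangle$.

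\subsection{An upper bound}

\begin{proposition}\label{upper}
Let $0\le e_1\le\dots\le e_n$. If \eqref{flat} holds, then $\dim X\le D$. If \eqref{irr} holds, then moreover $\dim\Delta_\be(M)<D$.
\end{proposition}

\begin{proof}
We use induction on $n+\sum_i e_i$. For $n=1$, the variety $X$ is a Grassmannian of dimension $D$, and $\Delta_\be(M)$ is empty. If $n>1$ and $e_1=0$, we delete the first vertex, which changes none of $X$, $\Delta_\be(M)$ and $D$.

So let $e_1\ge1$, and fix a subspace $H\subset M_1$ of dimension $q_1+1$. For $2\le t\le n+1$ consider the locally closed sets
\[
T_t=\{\ell\in\bP(H)\mid t(\ell)=t\},\qquad
W_t=\{(\ell,U)\in T_t\times X\mid\ell\subset U_1\}.
\]
Every subspace of codimension $q_1$ contains a line of $H$, so the images of the $W_t$ cover $X$. We have
\begin{equation}\label{base}
\dim T_t\le q_1-q_t.
\end{equation}
For $t=n+1$ this holds since $\dim\bP(H)=q_1$. For $t\le n$ it follows from $T_t\subset\bP(\ker f_{1,t})$ and \eqref{flat}.

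By Lemma~\ref{line}, the fibre of $W_t\to T_t$ over $\ell$ is $\Gr_{\be'}(M/L)$. We check that the induction hypothesis applies to it. The vector $\be'=\be-(1,\dots,1,0,\dots,0)$ is non-negative and weakly increasing, and $\bq$ is unchanged. Since $L$ is generated at the first vertex, $L_j=f_{i,j}(L_i)$ for all $i<j\le n$. The kernel of $M_i/L_i\to M_j/L_j$ is therefore $(\ker f_{i,j}+L_i)/L_i$, whose dimension is at most $\dim\ker f_{i,j}$. Thus each of the conditions \eqref{irr} and \eqref{flat} passes from $M$ to $M/L$. We obtain
\begin{equation}\label{total}
\dim W_t\le\dim T_t+D-(q_1-q_t)\le D,
\end{equation}
and hence $\dim X\le D$.

Now assume \eqref{irr}. For $t\le n$ the inequality \eqref{base} becomes strict, so $\dim W_t<D$ by \eqref{total}. It remains to bound the set of pairs $(\ell,U)\in W_{n+1}$ with $U\in\Delta_\be(M)$. For such a pair we have $L_i\cap\ker f_i=0$ for all $i<n$. A non-zero vector of $U_i\cap\ker f_i$ thus stays non-zero modulo $L_i$, which shows that $U/L\in\Delta_{\be'}(M/L)$. By induction the latter set has dimension less than $D-q_1$. As $\dim T_{n+1}\le q_1$, these pairs form a set of dimension less than $D$.
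\end{proof}

\subsection{A lower bound}

\begin{proposition}\label{lower}
Let $\be$ and $\bq$ be as in Theorem~B, and let $i<j\le n$. Let $K\subset\ker f_{i,j}$ be a subspace with $1\le\dim K\le q_i+1$. Then the closed set $X_K=\{U\in X\mid U_i\cap K\ne0\}$ satisfies
\[
\dim X_K\ge\dim\bP(K)+D-(q_i-q_j).
\]
\end{proposition}

\begin{proof}
The locally closed set
\[
W=\{(\ell,U)\in\bP(K)\times X\mid U_i\cap K=\ell\}
\]
projects injectively to $X_K$. So it suffices to show that each fibre of $W\to\bP(K)$ is non-empty of dimension at least $D-(q_i-q_j)$.

Fix $\ell\in\bP(K)$. Since $\dim K/\ell\le q_i$, some subspace of codimension $q_i$ in $M_i/\ell$ meets $K/\ell$ trivially. Its preimage $U_i\subset M_i$ satisfies $U_i\cap K=\ell$, and it extends to a point of $X$ by Lemma~\ref{basic}(2). The fibre over $\ell$ is therefore non-empty. It is defined inside $\{U\in X\mid\ell\subset U_i\}$ by the open condition $\dim(U_i\cap K)\le1$. By Lemma~\ref{line} and Lemma~\ref{basic}(1), its dimension is at least $D-(q_i-q_{t(\ell)})$. Finally, $t(\ell)\le j$ gives $q_{t(\ell)}\ge q_j$.
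\end{proof}

\subsection{Proof of Theorem B}

By Lemma~\ref{basic}, $X$ is non-empty and all its irreducible components have dimension at least $D$.

We start with b). If \eqref{flat} holds, then $\dim X=D$ by Proposition~\ref{upper}. If it fails for a pair $i<j$, choose $K\subset\ker f_{i,j}$ of dimension $q_i-q_j+2$. This is at most $q_i+1$ because $q_j\ge1$, so Proposition~\ref{lower} gives $\dim X\ge D+1$.

We turn to a). If \eqref{irr} holds, then by Proposition~\ref{upper} we have $\dim X=D$, and no component of $X$ lies in $\Delta_\be(M)$. Hence $X\setminus\Delta_\be(M)$ is dense, and $X$ is irreducible by Lemma~\ref{basic}(3). If \eqref{irr} fails for a pair $i<j$, choose $K\subset\ker f_{i,j}$ of dimension $q_i-q_j+1$. Then $\dim X_K\ge D$ by Proposition~\ref{lower}. Since $\dim K\le q_i$, some $U_i\in\Gr_{e_i}(M_i)$ meets $K$ trivially, so $X_K\ne X$ by Lemma~\ref{basic}(2). A variety with a proper closed subset of dimension at least $D$ cannot be irreducible of dimension $D$.\qed

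\subsection{Proof of Theorem A}

Take $M_i=V$ and $q_i=N-e_i$. Since $\dim\ker f_{i,j}=N-r_{i,j}$ and $q_i-q_j=e_j-e_i$, conditions \eqref{irr} and \eqref{flat} become $r_{i,j}\ge r^1_{i,j}$ and $r_{i,j}\ge r^2_{i,j}$.

Flatness is translated into dimension as in \cite{CFFFR1}. The total space $Y\subset R\times Z$ is the kernel of the natural surjection of vector bundles $R\times Z\to\mathcal E$ on $Z$. It is therefore smooth and irreducible of dimension $\dim R+D$. A morphism between smooth irreducible varieties is flat at a point if and only if the local dimension of the fibre there equals the difference of the dimensions of source and target \cite[Theorems 15.1 and 23.1]{Mat}. In view of Lemma~\ref{basic}, $M\in U_{flat}$ is thus equivalent to $\dim X=D$. Parts a) and b) now follow from Theorem~B.

For the reformulation in terms of orbits, fix a basis $v_1,\dots,v_N$ of $V$. Let $f_i$ kill the $v_k$ with $e_i<k\le e_{i+1}$ and fix the other basis vectors. This representation has rank collection $\br^1$. Killing the $v_k$ with $e_i\le k\le e_{i+1}$ instead gives $\br^2$. By \cite{AdF}, the orbits $\cO_\br$ in $R$ are determined by their rank collections $\br$, and $\cO_{\br'}$ lies in the closure of $\cO_\br$ if and only if $r_{i,j}\ge r'_{i,j}$ for all $i<j$. This gives the last sentence of the theorem.\qed

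\begin{remark}\label{boundary}
The notation of \cite{CFFFR2} also admits $e_n=N$, but in that case the inequalities with $e_j=N$ must be omitted. For example, if $N=3$ and $\be=(2,3)$, then $\pi$ is a trivial family with fibre $\bP^2$, although $f_1=0$ violates $r_{1,2}\ge r^2_{1,2}=1$. In general $e_j=N$ forces $U_j=V$, so that $f_{j-1}$ imposes no condition. The family $\pi$ is then the product of an affine space with the family obtained by deleting all such vertices, and Theorem~A describes both loci for the latter.
\end{remark}

\begin{remark}\label{conj}
The vectors $\be$ and $\bq$ in Theorem~B are exactly the dimension vectors, without zero entries, of a projective representation $P$ and an injective representation $I$ of $Q$. For quivers of type $A$, the fourth conjecture in the introduction of \cite{FF} predicts that $\dim\Gr_\be(M)=\langle\be,\bq\rangle$ if and only if
\[
\dim\Hom(M,E)\le\dim\Hom(P,E)+1
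\]
for all non-injective indecomposables $E$. For our orientation, these are the interval representations supported on $\{i+1,\dots,j\}$ with $1\le i<j\le n$. A morphism $M\to E$ amounts to a linear form on $M_j$ which vanishes on the image of $f_{i,j}$. The inequality therefore reads $e_j+q_j-r_{i,j}\le e_j-e_i+1$, which is \eqref{flat}. Hence Theorem~B proves the conjecture for the equi-oriented quiver. We make no claim about other orientations.
\end{remark}

\end{document}
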